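\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{proof}{{\it Proof:\/}}{$\Box$\vskip 0.08in}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{property}[theorem]{Property}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ra}{{\rightarrow}}
\newcommand{\la}{{\leftarrow}}

\begin{document}
\begin{center}
{\LARGE Khovanov homology: transverse classes\\ and vertex covers}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
\textsc{Abstract.}
A Legendrian graph attached to a transverse link determines a smooth link type, and each vertex cover of the graph determines a transverse representative of it. We prove that, for a bipartite graph, the lift of Plamenevskaya's invariant $\psi$ to integral Bar-Natan homology depends only on the size of the cover. In particular $\psi$ takes the same value on all minimum covers and vanishes on all other covers. These representatives can need arbitrarily many stabilizations to become isotopic. This answers the question of the effectiveness of $\psi$ in the negative for these families. We do not settle the question in general.
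\end{quote}

\section*{Introduction}

Plamenevskaya \cite{Pl} assigned to a transverse link in the standard contact $S^3$ a class $\psi$ in Khovanov homology. It is an open problem whether $\psi$ is \emph{effective}, that is, whether it can distinguish smoothly isotopic links with the same self-linking number. Lipshitz, Ng and Sarkar \cite{LNS} proved that $\psi$ and its filtered refinement are unchanged by a negative flype. They also proved that, when $2$ is inverted, $\psi$ agrees on links which become isotopic after one stabilization. Both results concern a single stabilization, whereas some transverse knots need arbitrarily many \cite{ELT}.

We treat a class of moves in which any number of negative crossings change place at once, along an arbitrary Legendrian embedding of a bipartite graph. These moves resemble the cyclic templates of Birman and Menasco \cite{BM}. We show, over $\Z$, that $\psi$ and its filtered refinement cannot detect them, and that $\psi$ vanishes on the source of any such move which raises the self-linking number. We do not know whether all pairs of transverse representatives are related in this way, so our solution of the problem is partial.

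The sections are arranged as follows.

In the first section we recall the lift $\beta$ of $\psi$ to Bar-Natan homology.

In the second section we cut a transverse link along a sphere and show that $\beta$ comes from a product of two small complexes, one for each half.

In the third section we give a criterion under which twists can be carried across the sphere without changing $\beta$.

In the fourth section we construct the transverse links attached to vertex covers.

In the fifth section we compute the complexes which occur in the criterion.

In the sixth section we verify the criterion with the help of a matching and obtain the main result, Theorem 6.1. We then give examples which are out of reach of flypes and of single stabilizations.

\section{Basic properties of the transverse class}

We use the Frobenius algebra $A=\Z[H,X]/(X^2-HX)$ with
$$\Delta(1)=1\otimes X+X\otimes 1-H\,1\otimes 1,\quad \Delta(X)=X\otimes X,\quad \epsilon(1)=0,\quad \epsilon(X)=1.$$
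Here $H$ has quantum degree $-2$. A link diagram $D$ has a complex ${\cal C}(D)$ with homology $BN(D)$, and a tangle diagram has a complex of flat tangles and dotted cobordisms \cite{BN,Kh}. Setting $H=0$ gives Khovanov homology. All maps below are homogeneous, and we suppress shifts of the quantum degree.

\begin{definition}\rm
Shade the complement of a system of circles in the plane as a checkerboard, leaving the unbounded region unshaded. An oriented circle has color $a$ if the region on its left is shaded, and color $b$ otherwise. For an oriented diagram $D$, let $\beta(D)\in BN^0(D)$ be the class of the oriented resolution in which circles of color $a$ are labelled $X$ and circles of color $b$ are labelled $X-H$. Its quantum degree is $sl(D)$, the writhe minus the number of Seifert circles.
\end{definition}

\begin{property}\rm\
\begin{enumerate}
\item[(i)] \cite{Sa} The class $\beta(D)$ is not $H$-torsion. If $\phi$ is the isomorphism induced by a sequence of Reidemeister moves from $D$ to $D'$, then after inverting $H$
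$$\beta(D')=\pm H^j\phi(\beta(D)),\qquad 2j=sl(D)-sl(D').$$
\item[(ii)] \cite{LNS,Co,Sa} For braid relations, conjugations and positive Markov moves this holds with $j=0$ without inverting $H$. By the transverse Markov theorem \cite{OS,Wr}, a transverse link $T$ therefore has a class $\beta(T)$, defined up to sign by any closed braid representing it.
\item[(iii)] Setting $H=0$ in $\beta(T)$ gives $\psi(T)$. Setting $H=1$ gives one of the two filtered invariants $\psi^\pm(T)$ of \cite{LNS}. The other is obtained by exchanging the colors, which affects none of our arguments.
\end{enumerate}
\end{property}

From now on we extend scalars to $R=\Z[i][\theta]$, where $\theta^2=H$. Since $R$ is free over $\Z[H]$ on a basis containing $1$, an equality between classes defined over $\Z[H]$ can be checked over $R$. The extension gives the following form of the usual diagonal basis.

\begin{property}\rm
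Put $\theta_a=\theta$, $\theta_b=i\theta$, $v_a=\theta_aX/H$ and $v_b=\theta_b(H-X)/H$. Then $\theta v_a,\theta v_b\in A$. After inverting $\theta$, the module of a system of circles has a basis $v_o$ indexed by its orientations $o$. A saddle between arcs of different colors acts as $0$, and a saddle between arcs of color $c$ acts as multiplication by $\theta_c$, whether it merges or splits. A birth is $v_a/\theta_a+v_b/\theta_b$, a death sends $v_c$ to $1/\theta_c$, and a dot acts by $H$ on color $a$ and by $0$ on color $b$.
\end{property}

\begin{definition}\rm
A complex \emph{lies in degrees $\ge m$} if it is quasi-isomorphic to a bounded complex of free $R$-modules which is zero in homological degrees below $m$.
\end{definition}

This property passes from the quotients of a finite filtration to the whole complex. The bounds add under tensor products of complexes of free modules. If a complex lies in degrees $\ge0$, then its $H^0$ is a submodule of a free module and has no $\theta$-torsion.

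\section{Cutting a transverse link in two}

Let a vertical line $\ell$ meet a diagram in $2n$ points and cut it into a left tangle $B$ and a right tangle $W$. A \emph{word} $\lambda$ assigns a direction $\ra$ or $\la$ to each point, read from top to bottom, with $n$ letters of each kind.

For a flat tangle $t$ on either side of $\ell$, let $V_\lambda(t)$ be the free $R[\theta^{-1}]$-module on the orientations of $t$ which induce $\lambda$. Cobordisms act by the formulas of Property 1.3. This is a functor, since it is a summand of the module of $t$ closed up by a fixed flat tangle. Property 1.3 also gives
\begin{equation}\label{split}
{\cal C}(BW)[\theta^{-1}]=\bigoplus_\lambda V_\lambda(B)\otimes V_\lambda(W).
\end{equation}

\begin{definition}\rm
An oriented arc with both ends on $\ell$ is \emph{descending} if it runs from its upper end to its lower end. Suppose that the arcs of $t$ can be oriented according to $\lambda$, that $\delta$ of them are then descending, and that $t$ has $c$ circles. We put
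$$\Psi_\lambda(t)=\theta^{\delta}\,v_{\rm arcs}\otimes A^{\otimes c}\subset V_\lambda(t).$$
If the arcs cannot be so oriented, we put $\Psi_\lambda(t)=0$.
\end{definition}

These modules are deformations of the cell modules of Khovanov's arc algebra and of their duals; compare \cite{BS}.

\begin{lemma}
$\Psi_\lambda$ is a subfunctor of $V_\lambda$, and (\ref{split}) restricts to a chain map
$$\langle\ ,\ \rangle:\Psi_\lambda(B)\otimes\Psi_\lambda(W)\to{\cal C}(BW).$$
\end{lemma}
\begin{proof}
By Property 1.3, dots, births, deaths and saddles which involve a closed circle preserve $\Psi_\lambda$. Consider a nonzero saddle between two arcs. Their four ends, numbered along $\ell$, are alternately initial and terminal. If the first is initial, the matchings $(12)(34)$ and $(14)(23)$ have two descending arcs and one, respectively. If the first is terminal, they have none and one. So $\delta$ changes by $\pm1$, while the saddle multiplies by $\theta_c$, and $\Psi_\lambda$ is preserved.

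Every circle of a resolution of $BW$ which meets $\ell$ contains a descending arc. Since $\theta v_c\in A$, the pairing takes values in ${\cal C}(BW)$.
\end{proof}

At two adjacent points of $\ell$, let $P$ be the flat tangle with two horizontal strands and $E$ the one with two turnbacks. Let $d:P\to E$ and $u:E\to P$ be the saddles. The right-handed half twist and its inverse have complexes
$$\sigma=[P\stackrel{d}{\to}E],\qquad \sigma^{-1}=[E\stackrel{u}{\to}P].$$
For antiparallel strands we place $E$ in degree $0$ in both, and for parallel strands we place $P$ in degree $0$.

Each of $P$ and $E$ is its own dual. The evaluation $PP\to P$ is the identity, and the evaluation $EE\to P$ is the death of the middle circle followed by $u$. Thus $\sigma^{-1}$ is dual to $\sigma$, and the evaluation $\sigma\sigma^{-1}\to P$ is the map of the second Reidemeister move.

\begin{lemma}
Suppose that $\lambda$ reads $(\ra,\la)$ at two adjacent points, and let $\lambda'$ be obtained by exchanging these letters. There are quasi-isomorphisms
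$$\Psi_{\lambda'}(B\sigma)\simeq\Psi_\lambda(B),\qquad \Psi_{\lambda'}(\sigma^{-1}W)\simeq\Psi_\lambda(W),$$
under which the pairings agree up to a unit. If the two letters are equal, the same holds with $\lambda'=\lambda$ and with either crossing.
\end{lemma}
\begin{proof}
If the letters are equal, $\Psi_\lambda$ kills $E$ and the claim is immediate.

Otherwise let $\mu$ be $\lambda$ with the two letters deleted. Let $f(t)$ be $\Psi_\mu$ of the tangle obtained from $t$ by joining the two ends. For a left tangle $t$, both $\Psi_\lambda(tE)$ and $\Psi_{\lambda'}(tE)$ are copies of $f(t)$. We claim that
$$0\to\Psi_{\lambda'}(t)\stackrel{d}{\to}f(t)\stackrel{u}{\to}\Psi_\lambda(t)\to0$$
is exact. If an arc of $t$ joins the two points, then $f(t)$ has an extra factor $A$. The map $d$ includes the line of one color into this factor, and $u$ evaluates it at the other color. If there is no such arc and $f(t)\neq0$, then $t$ can be oriented by exactly one of $\lambda'$ and $\lambda$. By the list in the proof of Lemma 2.2, the corresponding saddle raises $\delta$ by one, so it is an isomorphism. This proves the claim.

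For a right tangle the turnback is descending for $\lambda$ instead of $\lambda'$, and we get an exact sequence
$$0\to\Psi_\lambda(t)\stackrel{d}{\to}f(t)\stackrel{u}{\to}\Psi_{\lambda'}(t)\to0.$$
The two sequences give the two quasi-isomorphisms.

It remains to compare the pairings on $y\in f(B)$ and $z\in\Psi_\lambda(W)$. One of them is $\langle uy,z\rangle$. The other is $\langle y,dz\rangle$ followed by the saddle across $\ell$. In the basis of Property 1.3, both vanish unless $y$ is oriented by $\lambda$, and both then multiply $y\otimes z$ by $\theta$ times a constant unit.
\end{proof}

We now give $\ell$ a contact-geometric meaning. Let $\Gamma\subset S^3$ be the braid axis and let the sphere $\Sigma$ be the union of two opposite pages.

\begin{definition}\rm\
\begin{enumerate}
\item[(i)] A transverse link is \emph{in position} if it misses $\Gamma$ and crosses both pages of $\Sigma$ positively. Its \emph{halves} are the smooth tangles $B$ and $W$ into which $\Sigma$ cuts it. We draw them with $\Sigma$ over $\ell$ and with $\Gamma$ perpendicular to the plane, so that the word is $\lambda_0=\ra^n\la^n$. We write $\Psi=\Psi_{\lambda_0}$.
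\item[(ii)] A \emph{tube} is an arc in $\Sigma$ which joins two points of the link and crosses $\Gamma$ once. To \emph{cap} a tube in one of the halves is to join the two ends of that tangle along it.
\end{enumerate}
\end{definition}

Two drawings as in (i) differ by crossings of parallel strands next to $\ell$, and these do not change $\Psi$. Any system of disjoint tubes can be drawn so that each tube joins points $p$ and $2n+1-p$ and passes below the plane. Slide the lower end of each tube along the tube until it is adjacent to the upper end. This inserts only crossings covered by Lemma 2.3. So we may compute $\Psi$ and the pairing in a diagram where each tube is a pair of adjacent points with letters $(\ra,\la)$. The same applies after capping some of the tubes. We use such diagrams whenever tubes are present.

Suppose that $W'$ consists of $W$ and a turnback at one tube, and that $B$ is obtained from $B'$ by capping that tube. Then $\Psi(W')$ is a copy of $\Psi(W)$, the diagrams $B'W'$ and $BW$ coincide, and Property 1.3 gives
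\begin{equation}\label{finger}
\langle y,z\rangle_{B',W'}=(\mbox{unit})\cdot\langle dy,z\rangle_{B,W}.
\end{equation}
The same holds with left and right exchanged.

\begin{theorem}
If $T$ is in position and has halves $B$ and $W$, then $\beta(T)$ lies in the image of $H^0(\Psi(B)\otimes\Psi(W))\to BN^0(BW)$.
\end{theorem}
\begin{proof}
Suppose first that $T$ is a closed braid. Every resolution of $B$ other than the oriented one has an arc joining two points with the same letter. Hence $\Psi(B)=R$, and likewise $\Psi(W)=R$. The two generators pair to a unit multiple of $\beta(T)$.

In general we braid $T$ by Bennequin's procedure \cite{Be}; see also \cite{OS}. It subdivides the arcs on which the angular coordinate does not increase, and moves each piece by a transverse isotopy toward $\Gamma$ and then across $\Gamma$. These arcs miss $\Sigma$, and each piece stays in its own half until it reaches $\Gamma$. Crossing $\Gamma$ pushes a small finger into the other half, along a new tube, and leaves the link in position. By (\ref{finger}), the image of the pairing after this step is contained in the image before it. The theorem follows by induction on the number of steps.
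\end{proof}

\section{Twisting across the sphere}

Fix tangles $B$ and $W$ and a system of $k$ disjoint tubes, and let $\lambda$ be the word of the diagram. For a set $S$ of tubes, let $\sigma^S$ consist of the complex $\sigma=[P\to E]$, in degrees $-1$ and $0$, on each tube of $S$. We put
$$g_S(B)=\Psi_\lambda(B\sigma^S),\qquad g_S(W)=\Psi_\lambda(\sigma^SW).$$
Thus $g_S$ is the iterated cone of the maps which cap the tubes of $S$.

Let $Q_1$ be the category with objects $P$ and $E$, in which dots at the two right endpoints are set equal to the scalars prescribed by $\lambda$. As an $R$-algebra it has the basis $1_P$, $1_E$, $d$, $u$, $du$, with the relation $ud=\pm H\,1_P$. (It is a deformation of the algebra of the principal block of category $\cal O$ for $sl_2$.) Put $Q=Q_1^{\otimes k}$. Then
$$M(t)=\Psi_\lambda(Bt),\qquad N(t)=\Psi_\lambda(t^\vee W),\qquad t\in\{P,E\}^k,$$
are complexes of $Q$-modules of opposite variance, and they are free over $R$. The pairing followed by the evaluation $tt^\vee\to P$ gives a chain map $M\otimes_QN\to{\cal C}(BW)$.

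\begin{theorem}
Suppose that $g_S(B)\otimes g_S(W)$ lies in degrees $\ge0$ for every $S$. Then $BN^0(BW)$ has a submodule $F$ without $\theta$-torsion which contains the image of
$$H^0\big(\Psi_\lambda(B\rho)\otimes\Psi_\lambda(\rho^{-1}W)\big)$$
for every product $\rho$ of full twists, of either sign, on the tubes.
\end{theorem}
\begin{proof}
The ideal of $Q_1$ generated by $1_P$ is isomorphic to $Q_11_P\otimes_R1_PQ_1$. The quotient is a copy of $R$ supported at $E$. As a left or as a right module, this quotient has a projective resolution with two terms, the projectives at $P$ and at $E$, joined by the saddle. Taking tensor powers, we get a filtration of the bimodule $Q$ whose quotients are indexed by the sets $S$.

In particular $M$ has a bounded projective resolution $\widetilde M\to M$. The complex ${\cal G}=\widetilde M\otimes_QN$ has a filtration whose quotients are quasi-isomorphic to the complexes $g_S(B)\otimes g_S(W)$. So $\cal G$ lies in degrees $\ge0$, and $H^0({\cal G})$ has no $\theta$-torsion.

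After inverting $\theta$, the algebra $Q_1$ becomes the product of a $2\times2$ matrix algebra and the ground ring. The two factors correspond to the two antiparallel orientations of the tube. Hence ${\cal G}[\theta^{-1}]$ is quasi-isomorphic to the sum of the $2^k$ summands of (\ref{split}) whose words are obtained from $\lambda$ by reversing some of the tubes. On each summand the map to ${\cal C}(BW)[\theta^{-1}]$ is the inclusion, up to an invertible scalar. Therefore $H^0({\cal G})$ injects into $BN^0(BW)$. Let $F$ be its image.

The twist $\rho$ is homotopy equivalent to a complex in the objects $\{P,E\}^k$, and $\rho^{-1}$ is its dual. So $\Psi_\lambda(B\rho)\otimes\Psi_\lambda(\rho^{-1}W)\simeq M(\rho)\otimes_RN(\rho)$. The pairing, followed by the second Reidemeister moves which cancel $\rho\rho^{-1}$, is the composition
$$M(\rho)\otimes_RN(\rho)\to M\otimes_QN\to{\cal C}(BW).$$
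The map $\widetilde M(\rho)\otimes_RN(\rho)\to M(\rho)\otimes_RN(\rho)$ is a quasi-isomorphism, and its source maps to $\cal G$ compatibly with this composition. So the image lies in $F$.
\end{proof}

\begin{corollary}
Let $T$ and $T'$ be transverse links in position, with halves isotopic to $B,W$ and to $B\rho,\rho^{-1}W$. Suppose that $B,W$ satisfy the hypothesis of Theorem 3.1 and that $sl(T)-sl(T')=2j\ge0$. Then a smooth isotopy from $T$ to $T'$ induces an isomorphism $\phi$ with $\beta(T')=\pm H^j\phi(\beta(T))$.
\end{corollary}
\begin{proof}
By Theorems 2.5 and 3.1, both classes lie in $F$. By Property 1.2(i), the equality holds after inverting $H$. Since $F$ has no $\theta$-torsion, it holds before.
\end{proof}

\section{Legendrian graphs and vertex covers}

A Legendrian graph has a \emph{ribbon}, a thin surface which is tangent to the contact planes along the graph and has transverse boundary. The ribbon of a Legendrian arc which ends on a transverse link can be attached to the link as a band. Locally such a band is a positive crossing of two parallel transverse strands. We give the band \emph{weight} $j$ by replacing this crossing with $j$ half twists. A band of weight $-1$ is called \emph{negative}. Smoothly, it is the original band with a right-handed full twist. Adding a zigzag to the arc adds a left-handed full twist to the band.

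\begin{definition}\rm
A \emph{template} consists of
\begin{itemize}
\item a transverse link $L$;
\item a finite graph $G$ without loops or isolated vertices, with a Legendrian embedding in the complement of $L$ and a weight $j_e\ge1$ on each edge;
\item disjoint Legendrian arcs, the \emph{stems}, one from each vertex of $G$ to $L$.
\end{itemize}
Let $U$ be the transverse link obtained by attaching the ribbon of $G$ and the stems to $L$, giving each edge its weight and making every stem negative. Let $K$ be the smooth link obtained from $U$ by adding a left-handed full twist to each edge.
\end{definition}

A \emph{vertex cover} of $G$ is a set of vertices which meets every edge.

\begin{definition}\rm
For a vertex cover $Y$, the transverse link $T_Y$ is constructed in the same way as $U$, with two changes.
\begin{enumerate}
\item[(i)] At each vertex $v\notin Y$ the stem is left positive, and the edges at $v$ make a positive full twist around one another as they leave $v$. (A positive braid of parallel Legendrian arcs is Legendrian, and it does not change their framings.)
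\item[(ii)] Each edge with both ends in $Y$ gets one zigzag, of either sign.
\end{enumerate}
\end{definition}

\begin{lemma}
$T_Y$ has smooth type $K$, and $sl(T_Y)=sl(L)+\sum_e j_e-2|Y|$.
\end{lemma}
\begin{proof}
Each edge has at most one end outside $Y$. If it has one, slide its twist in $K$ to that end. If it has none, the twist is the zigzag.

Near $v\notin Y$, the link $K$ now has a right-handed full twist on the stem and a left-handed full twist on each edge. Rotate the disc at $v$ once about the stem to untwist the stem. This gives the bundle of edges a right-handed full twist, which untwists each edge and leaves their cores making a positive full twist. The result is $T_Y$, and the rotation takes place in a small ball around $v$.

In the self-linking number, each vertex disc contributes $-1$, each stem $\pm1$, and each edge its weight.
\end{proof}

If $G$ is a single edge, passing from one endpoint to the other moves a negative crossing across a twist region, as in a negative flype. In general, passing from $Y$ to $Y'$ moves all the negative crossings in $Y\setminus Y'$ at the same time.

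Let $a_{ts}$, for $t>s$, be the band generators of the braid group \cite{BKL}. They satisfy
\begin{equation}\label{bkl}
a_{tr}^{\pm1}a_{ts}=a_{ts}a_{sr}^{\pm1}\qquad(t>s>r).
\end{equation}

\begin{lemma}
A template can be isotoped so that $U$ is a closed braid with the following properties.
\begin{enumerate}
\item[(i)] The ribbon of $G$ consists of small meridian discs of $\Gamma$ and of bands lying in pages. The discs are centered at the vertices and at finitely many interior points of the edges, at least two on each edge. Their interiors miss $U$.
\item[(ii)] The two bands at an interior disc lie on opposite sides of $\Sigma$. The weight of each edge is carried by a band between two interior discs.
\item[(iii)] The bands at a vertex lie on one side of $\Sigma$ and form a subword
$$a_{tx}^{-1}a_{tp_1}\cdots a_{tp_r},\qquad x<p_1<\dots<p_r<t.$$
Here the strand $t$ bounds the vertex disc, the strands $p_i$ bound interior discs, and the first letter is part of the stem.
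\end{enumerate}
\end{lemma}
\begin{proof}
Approximate $L$ by a Legendrian link through the feet of the stems. Together with $G$ and the stems, this forms a Legendrian graph. Any Legendrian graph can be isotoped to rectangular position, that is, to a union of geodesic arcs from $\Gamma$ to the dual circle \cite{BI,Pr}. In this position the push-off of the link is a closed braid, and the ribbon consists of meridian discs and positive bands in pages \cite{BI}.

Legendrian vertices of equal valence have isotopic neighborhoods. So we may first put a neighborhood of each vertex of $G$ in the position described in (iii), using a narrow sector of pages and a short interval of $\Gamma$, and then approximate the rest of the graph.

Finally, an interior point on $\Gamma$ can be replaced by two nearby points joined by an arc in any new page. For one of the two orders of these points, this stabilization of the rectangular diagram preserves the Legendrian type. Using it we arrange (ii) and the lower bound in (i). The discs on the stems are regarded as ordinary strands of the braid.
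\end{proof}

Push each vertex slightly off $\Gamma$, into the side which contains its bands. Smoothly, this closes up the strand $t$ inside that half. As \emph{tubes} we take the arcs in which the interior discs meet $\Sigma$. The changes of Definition 4.2 can now be made in small balls disjoint from $\Sigma$, so every $T_Y$ is in position.

For each edge choose an endpoint, namely the endpoint outside $Y$ if there is one. We say that the edge is \emph{slack} at the chosen endpoint and \emph{tight} at the other. By the proof of Lemma 4.3, the halves $B_Y$ and $W_Y$ of $T_Y$ are obtained from those of $U$ by inserting one copy of $\sigma^{-2}$ for each edge. It is inserted at the tube next to the slack end, on the side of that vertex.

\begin{lemma}
For any two vertex covers $Y$ and $Y'$, the halves of $T_{Y'}$ are isotopic to $B_Y\rho$ and $\rho^{-1}W_Y$ for some product $\rho$ of full twists on the tubes.
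\end{lemma}
\begin{proof}
Consider an edge which is slack at $v$ for $Y$ and at its other end $w$ for $Y'$. At each of its tubes insert a right-handed full twist on the side toward $v$ and a left-handed one on the side toward $w$. The first twist cancels the one at $v$. The two twists on each band between consecutive tubes cancel each other, since a full twist commutes with the weight. The last twist remains at $w$.
\end{proof}

\section{Capping the halves}

Let $B^\circ$ be a half of $U$, with all the weights of the edges replaced by $1$. We treat the left half; the right half is symmetric. In $B^\circ$ each tube is the end of exactly one band, and this band leads either to another tube or to a vertex. We introduce a module for each case.

\begin{definition}\rm\
\begin{enumerate}
\item[(i)] The \emph{band module} $\Pi$ has two tubes. Its value is $A$ at $(E,E)$ and $R$ at the other three objects. The maps $d$ out of $(P,P)$ are isomorphisms. The maps $d$ into $A$ are the inclusion of the line spanned by $X$ or by $X-H$, according to the color.
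\item[(ii)] The \emph{star module} $St$ of a vertex has one tube for each edge at the vertex. Its value is $R$ at every object. All maps $d$ are isomorphisms, except those with target $(E,\dots,E)$. These are multiplication by $\pm H$, and the corresponding maps $u$ are isomorphisms.
\end{enumerate}
In both cases the maps $u$ are determined by $ud=\pm H$ and homogeneity.
\end{definition}

\begin{lemma}
The complex of $Q$-modules $t\mapsto\Psi_\lambda(B^\circ t)$ is quasi-isomorphic to the tensor product of a copy of $\Pi$ for each band between two tubes and a copy of $St$ for each vertex in this half.
\end{lemma}
\begin{proof}
Cap any set of tubes. The strand of a capped tube bounds a free disc and meets a single positive band. So a positive destabilization deletes both the strand and the band. If both ends of a band are capped, a trivial circle remains.

At a vertex, what is left is the word $a_{tx}^{-1}a_{tp_{i_1}}\cdots a_{tp_{i_s}}$, with the strand $t$ closed up. If $s\ge1$, relation (\ref{bkl}) rewrites it as $a_{tp_{i_s}}$ times a word which does not involve $t$, and a positive destabilization removes $t$. If $s=0$, a negative destabilization removes $t$.

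Thus every capped tangle is isotopic to a braid together with $c$ split trivial circles. Its $\Psi$ has homology $A^{\otimes c}$, concentrated in degree $0$. Hence the complex of $Q$-modules is quasi-isomorphic to its homology, whose values are as claimed.

To find the maps $d$, pair with the trivial braid on the right. The generator for a braid, with its trivial circles labelled by their colors, pairs to a unit multiple of $\beta$ of the closure. By (\ref{finger}) and Property 1.2(i), the map $d$ carries this element to $H^j$ times the corresponding element of the next tangle, up to a unit. Here $j=1$ if the last tube at a vertex is being capped, and $j=0$ otherwise. The maps $d$ and $u$ are homogeneous, commute with the dots on the trivial circles already present, and satisfy $ud=\pm H$. This determines them up to units, and they are the maps of Definition 5.1. Since the maps $d$ for different tubes commute, the units can be removed by rescaling the generators.
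\end{proof}

We will evaluate these modules on the following complexes:
$$\begin{array}{ll}
\sigma^2=[P\to E\to E] & \mbox{in degrees }-2,-1,0,\\
\sigma=[P\to E] & \mbox{in degrees }-1,0,\\
\sigma^0=P & \mbox{in degree }0,\\
\sigma^{-1}=[E\to P] & \mbox{in degrees }0,1,\\
\sigma^{-2}=[E\to E\to P] & \mbox{in degrees }0,1,2.
\end{array}$$
The maps between $P$ and $E$ are the saddles.

\begin{lemma}
Let $n_e\in\{1,0,-1,-2\}$ for each edge $e$ at a vertex, and put $Z=St(\bigotimes_e\sigma^{n_e})$.
\begin{enumerate}
\item[(i)] $Z$ lies in degrees $\ge-1$.
\item[(ii)] If some $n_e=0$, or if all $n_e\le0$, then $Z$ lies in degrees $\ge0$.
\item[(iii)] If all $n_e<0$ and some $n_e=-1$, then $Z$ lies in degrees $\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If all $n_e\le0$, every term of $Z$ has degree $\ge0$. Suppose that $n_e=1$ for some $e$. Filter $Z$ by the terms of the other factors, so that each quotient is a cone of $d$ at $e$. This cone is acyclic unless all the other tubes carry $E$. In that case it occupies two degrees, of which the lower is at least $-1$. This proves (i). If some other factor is $P$, all the cones are acyclic, and (ii) follows.

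In (iii), the only term of degree $0$ is $St(E,\dots,E)$. One component of its differential is the isomorphism $u$ at $e$, so this term cancels.
\end{proof}

Now restore the weights. A band of weight $j$ between tubes $p$ and $q$ is a band of weight $1$ with a two-string tangle $\rho_j$ inserted at $p$.

\begin{lemma}
For $n_p,n_q\in\{0,1\}$, the complex $\Pi(\rho_j\sigma^{n_p}\otimes\sigma^{n_q})$ lies in degrees $\ge0$. If $n_p\ne n_q$, it lies in degrees $\ge1$.
\end{lemma}
\begin{proof}
The complex of $j$ positive half twists has the oriented smoothing in degree $0$ and the other smoothing in each of the degrees $1,\dots,j$. Its first two terms form a single positive crossing. Seen along the tube, that crossing is $P$ and the oriented smoothing is $E$. Hence the other smoothing is the cone of $P\to E$, which is $\sigma$. So $\rho_j$ has a filtration whose quotients are $P$ and copies of $\sigma$ shifted up by $2,\dots,j$.

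The quotient $P$ contributes $\Pi(\sigma^{n_p}\otimes\sigma^{n_q})$. This is acyclic if $n_p\ne n_q$, and it is quasi-isomorphic to $R$ in degree $0$ otherwise.

The other quotients contribute $\Pi(\sigma^{n_p+1}\otimes\sigma^{n_q})$, shifted up by at least $2$. It suffices to show that this complex lies in degrees $\ge-1$ before the shift. If $n_q=0$, the term with $P$ at $p$ cancels the next term. If $n_q=1$, the cone of $d$ at $q$ is acyclic on the term with $P$ at $p$, and it is a single copy of $R$ on each term with $E$ at $p$. In both cases only degrees $-1$ and $0$ can remain.
\end{proof}

\section{Matchings and the transverse class}

Let $\nu$ be the largest number of pairwise disjoint edges of $G$. Every vertex cover has at least $\nu$ vertices. By K\"onig's theorem, a bipartite graph has a vertex cover with exactly $\nu$ vertices.

\begin{theorem}
Consider a template whose graph is bipartite or, more generally, has a vertex cover with $\nu$ vertices. Let $Y_0$ be such a cover and let $Y$ be any vertex cover. Then a smooth isotopy from $T_{Y_0}$ to $T_Y$ induces an isomorphism $\phi$ of integral Bar-Natan homology such that
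$$\beta(T_Y)=\pm H^{|Y|-\nu}\,\phi(\beta(T_{Y_0})).$$
\end{theorem}
\begin{proof}
By Lemmas 4.3 and 4.5 and Corollary 3.2, it is enough to show that $g_S(B_{Y_0})\otimes g_S(W_{Y_0})$ lies in degrees $\ge0$ for every set $S$ of tubes.

By Lemma 5.2, this complex is a tensor product with one factor for each vertex and one factor for each band between two tubes. The factor of a band is the complex of Lemma 5.4, where $n_p=1$ if $p\in S$ and $n_p=0$ otherwise. The factor of a vertex is the complex of Lemma 5.3. Its exponent $n_e$ depends on the tube of $e$ next to the vertex:
$$\begin{array}{c|cc}
 & \mbox{tube in }S & \mbox{tube not in }S\\ \hline
e\mbox{ tight} & 1 & 0\\
e\mbox{ slack} & -1 & -2
\end{array}$$
All edges are slack at a vertex outside $Y_0$. So every factor lies in degrees $\ge0$, except that the factor of a vertex of $Y_0$ may only lie in degrees $\ge-1$.

Choose $\nu$ disjoint edges. Since $|Y_0|=\nu$, each $v\in Y_0$ lies on exactly one of them, say $e_v$, and the other end $w_v$ of $e_v$ is outside $Y_0$. Thus $e_v$ is tight at $v$ and slack at $w_v$. Group together the factors of $v$, of $w_v$ and of the bands of $e_v$. These groups are disjoint. For each of them there are three cases.
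\begin{enumerate}
\item[(a)] The tube of $e_v$ next to $v$ is not in $S$. Then the factor of $v$ lies in degrees $\ge0$ by Lemma 5.3(ii).
\item[(b)] That tube is in $S$, but some other tube of $e_v$ is not. Then some band of $e_v$ has exactly one end in $S$, and its factor lies in degrees $\ge1$ by Lemma 5.4.
\item[(c)] All tubes of $e_v$ are in $S$. Then the factor of $w_v$ lies in degrees $\ge1$ by Lemma 5.3(iii).
\end{enumerate}
In each case the product of the group lies in degrees $\ge0$. The remaining factors also lie in degrees $\ge0$, so the whole product does.
\end{proof}

\begin{corollary}
Under the hypothesis of Theorem 6.1, and with any coefficients:
\begin{enumerate}
\item[(i)] if $|Y|=|Y'|$, then each of the invariants $\psi$, $\psi^+$ and $\psi^-$ agrees on $T_Y$ and $T_{Y'}$, up to sign and a smooth isotopy;
\item[(ii)] if $Y$ is not a minimum vertex cover, then $\psi(T_Y)=0$.
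\end{enumerate}
In particular, if $G$ is bipartite with sides $V_1$ and $V_2$ and $\psi(T_{V_1})\neq0$, then $V_1$ can be matched into $V_2$.
\end{corollary}
\begin{proof}
Compare each cover with $Y_0$ by Theorem 6.1, and set $H=0$ or $H=1$. For the last statement, (ii) gives $|V_1|=\nu$.
\end{proof}

The next example shows that Corollary 6.2 cannot be obtained by repeating moves which use one stabilization, or any bounded number of them.

\begin{example}\rm
The closure of $\sigma_1\sigma_2^2\sigma_1\sigma_2^{-1}$ is the $(2,4)$ torus link with antiparallel orientation and linking number $2$, and it bounds an annulus. It is the link $T_{\{v\}}$ of a template in which $L$ is the positive Hopf link and $G$ is a single edge $vw$ of weight $2$.

Let $G$ be the complete bipartite graph with $|V_1|=p$ and $|V_2|=q$, where $p\ge q\ge2$, and give all edges weight $2$. Start with the closure of the positive full twist on $p+q$ strands, with one component for each vertex. Choose each edge so that, together with its two stems and its two components, it forms the template above. A generic choice makes the edges disjoint. Finally, take the connected sum of each component with a positive torus knot of genus $g_v$, using different knots for different vertices. The components of $K$ then have different knot types, so every isotopy respects their labels.

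For a transverse representative of $K$, write the self-linking number of the component at $v$ as $2g_v-1-2m_v$. The total self-linking number is a constant minus $2\sum_v m_v$. For $T_Y$, the function $m$ is the indicator function of $Y$. Bennequin's inequality \cite{Be}, applied to single components and to adjacent pairs, gives
$$m_v\ge0,\qquad m_v+m_w\ge1\quad(v\in V_1,\ w\in V_2).$$
So if $\sum_v m_v\le p$, then either $m$ is the indicator function of $V_1$, or $m_w\ge1$ for every $w\in V_2$. A representative of the first kind cannot be destabilized. It also needs at least $q$ stabilizations before it can be isotopic to a stabilization of a representative of the second kind.

Call two links \emph{close} if they have the same total self-linking number and become isotopic after fewer than $q$ stabilizations of each. Links related by a negative flype are close. If $p=q$, no chain of close links joins $T_{V_1}$ to $T_{V_2}$, and yet their classes $\beta$ agree. If $p>q$, no chain of close links joins $T_{V_1}$ to a stabilization, and yet $\psi(T_{V_1})=0$.
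\end{example}

\begin{remark}\rm
Theorem 6.1 puts no restriction on $L$ or on the knotting of $G$, so $K$ may equally well be a knot. The matching enters only at the last step, and we do not know whether the theorem holds for graphs, such as a triangle, which have no cover of size $\nu$.

The theorem supports a stronger statement: that $\beta(T')=\pm H^j\phi(\beta(T))$ for any two smoothly isotopic transverse links with $sl(T)-sl(T')=2j\ge0$. This would imply that $\psi$ is not effective, and that it can be nonzero only at the maximal self-linking number. We have not proved it.
\end{remark}

\end{document}
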